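\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{The Non-Archimedean Wave Equation\\ via Averages over Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a non-Archimedean local field. We give short proofs of Kochubei's existence and uniqueness theorems for the wave equation $D_t^\alpha F=D_x^{\alpha,n}F$ on $K\times K^n$, in the class of solutions radial in $t$. Both sides of the equation are written as the same series of averages over balls. The Fourier transform is not needed, and the Radon inversion formula, which the original proof quotes, comes out of a telescoping sum.
\end{abstract}

\bigskip
{\bf Key words:} local field, wave equation, Cauchy problem, Radon transform, hierarchical Laplacian

{\bf MSC 2020.} Primary: 11S80; 35S10. Secondary: 44A12.

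\section{INTRODUCTION}

Much of the theory of pseudo-differential equations over a non-Archimedean local field $K$ concerns the Vladimirov--Taibleson operator $D^{\alpha,n}$, $\alpha>0$, whose symbol is $\max_j|\xi_j|^\alpha$; see \cite{T,VVZ}. Writing $D^\alpha=D^{\alpha,1}$, Kochubei \cite{K08} proposed
\begin{equation}\label{wave}
D_t^\alpha F-D_x^{\alpha,n}F=0,\qquad t\in K,\ x\in K^n,
\end{equation}
as an analog of the wave equation. He showed that it is satisfied by plane waves. His two main theorems solve Cauchy problems for \eqref{wave} by superpositions of plane waves, and establish uniqueness among distributions radial in $t$.

The existence proof in \cite{K08} combines an evaluation of the hypersingular integral on a plane wave with Chernov's inversion formula for the Radon transform. A later derivation of that formula, by Wang \cite{Wa}, goes through the Fourier transform. The uniqueness proof in \cite{K08} classifies radial eigendistributions of $D^\alpha$, using the Fourier transform and the digit expansions of elements of $K$. Kochubei and Serdiuk \cite{KS} treat an equation over $\mathbb Q_p$ with different orders in $t$ and $x$. They construct solutions by the Fourier method for initial functions of integral zero, and rely on the same classification for uniqueness.

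In this paper we prove both theorems, for all $K$, $n\ge1$ and $\alpha>0$, from two elementary facts. First, $D^{\alpha,n}$ is a series of averages over balls whose coefficients \emph{do not depend on $n$}. Second, a linear form carries the uniform measure on a ball to the uniform measure on a ball. Together they show at once that plane waves are solutions. The initial conditions and the uniqueness are then checked on a single family of functions, the differences of normalized indicators of two consecutive balls. Beyond the basic properties of the Haar measure, no outside result is used.

The series and these eigenfunctions are well known in the theory of hierarchical Laplacians; see Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW} and the survey \cite[Sect.~3]{Wo}. The eigenfunctions are closely related to Kozyrev's wavelets \cite{Koz}, and wavelet expansions were applied to other Cauchy problems in \cite{KhS}. The idea of proving uniqueness one eigenvalue at a time comes from \cite{K08}. Our contribution is the comparison of averages in $t$ and in $x$, and the resulting short proofs. The model for this comparison is \'Asgeirsson's mean value theorem \cite{A}. An analog of that theorem is given in Section 5.3, which is not needed for the main results.

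\section{Preliminaries}

{\bf 2.1. Balls and test functions.} Let $q$ be the order of the residue field of $K$, and let the absolute value be normalized, so that its nonzero values are $q^k$, $k\in\mathbb Z$. For $x\in K^d$ put $\|x\|=\max_j|x_j|$. The ball $B_k=\{x\in K^d:\|x\|\le q^k\}$ is a compact open subgroup, of Haar measure $q^{kd}$.

As in \cite{K08}, a function is \emph{locally constant} if it is invariant under translations by some $B_l$. We write $\mathcal E(K^d)$ for the bounded locally constant functions, $\mathcal D(K^d)$ for those with compact support, and $\Phi(K^d)$ for the Lizorkin space of functions in $\mathcal D(K^d)$ with integral zero. A function $f$ on $K$ is \emph{radial} if $f(\varepsilon t)=f(t)$ whenever $|\varepsilon|=1$. A linear functional on $\Phi(K)$ is \emph{radial} if it takes the same value on $\varphi$ and on all its dilates $\varphi(\varepsilon\,\cdot)$, $|\varepsilon|=1$.

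Put
$$
e_k=q^{-kd}\,\mathbf 1_{B_k},\qquad M_kv=e_k*v .
$$
Thus $(M_kv)(x)$ is the average of $v$ over $x+B_k$, and $M_je_k=e_{\max(j,k)}$. Every function in $\mathcal D(K^d)$ is a finite linear combination of translates of $e_l$, for any sufficiently small $l$.

\medskip
{\bf 2.2. The operators.} For $v\in\mathcal E(K^d)$ and $\alpha>0$,
\begin{equation}\label{def}
(D^{\alpha,d}v)(x)=\frac{1-q^\alpha}{1-q^{-\alpha-d}}\int_{K^d}\|y\|^{-\alpha-d}\,[v(x-y)-v(x)]\,dy .
\end{equation}
This is the sense in which \cite{K08} applies the operator to such functions. The integral converges absolutely, because the bracket is bounded and vanishes for small $y$. By $D^0$ we mean the identity.

\begin{lem}\label{series}
For $v\in\mathcal E(K^d)$ and $\alpha>0$,
\begin{equation}\label{ser}
D^{\alpha,d}v=(q^\alpha-1)\sum_{k\in\mathbb Z}q^{-k\alpha}\,(v-M_kv).
\end{equation}
\end{lem}

{\it Proof.} If $\|y\|=q^m$, then
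$$
\sum_{k\in\mathbb Z}q^{-k\alpha}e_k(y)=\sum_{k\ge m}q^{-k(\alpha+d)}=\frac{\|y\|^{-\alpha-d}}{1-q^{-\alpha-d}} .
$$
Insert this in \eqref{def} and integrate term by term. $\qquad\blacksquare$

\medskip
If $v$ is $B_l$-invariant, the terms with $k\le l$ vanish, and the remaining coefficients add up to
\begin{equation}\label{tail}
(q^\alpha-1)\sum_{k>l}q^{-k\alpha}=q^{-l\alpha}.
\end{equation}
Hence $D^{\alpha,d}v$ is $B_l$-invariant, and
\begin{equation}\label{bound}
\|D^{\alpha,d}v\|_\infty\le 2q^{-l\alpha}\|v\|_\infty .
\end{equation}
It is also clear that $D^{\alpha,d}$ commutes with translations and that $D^\alpha$ preserves radial functions.

\section{Radial Eigenfunctions}

Put $h_k=e_k-e_{k+1}\in\Phi(K^d)$. Then
\begin{equation}\label{Mh}
M_jh_k=\begin{cases}h_k,&\text{if }j\le k;\\ 0,&\text{if }j>k,\end{cases}
\end{equation}
so that \eqref{ser} and \eqref{tail} give
\begin{equation}\label{eigen}
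D^{\alpha,d}h_k=q^{-k\alpha}h_k .
\end{equation}

\begin{lem}\label{span}
{\rm (a)} The translates of the functions $h_k$, $k\in\mathbb Z$, span $\Phi(K^d)$.

{\rm (b)} Let $T$ be a radial functional on $\Phi(K)$ with $T(h_j)=0$ for all $j\ne k$. Then $T$ is given by integration against $ch_k$, for some $c\in\mathbb C$.
\end{lem}

{\it Proof.} (a) Let $\varphi\in\Phi(K^d)$ be $B_l$-invariant and supported in $B_m$, $m>l$. Then $\varphi=M_l\varphi-M_m\varphi=\sum_{l\le k<m}h_k*\varphi$. Here $\varphi$ is a finite combination of translates of $e_l$, and $h_k*e_l=h_k$.

(b) If $i<j$, then $h_j$ is constant on the support of $h_i$, so $\int h_ih_j=0$. After subtracting a multiple of $h_k$ from $T$, we may therefore assume that $T(h_j)=0$ for all $j$, and must show that $T=0$.

A function $\varphi\in\Phi(K)$ has only finitely many distinct dilates, and $T$ takes the value $T(\varphi)$ on their mean. This mean is radial, so it is a finite sum $\sum c_je_j$, and $\sum c_j=\int\varphi=0$. Such a sum is a combination of the $h_j$. Hence $T(\varphi)=0$. $\qquad\blacksquare$

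\medskip
In particular, $D^{\alpha,d}$ maps $\Phi(K^d)$ into itself. From now on $e_k,h_k$ denote the functions on $K$, and $e_k^{(n)},h_k^{(n)}$ those on $K^n$.

\section{Plane Waves}

Write $a\cdot y=a_1y_1+\dots+a_ny_n$.

\begin{lem}\label{push}
If $a\in K^n$, $\|a\|=q^m$, and $f\in\mathcal E(K)$, then
\begin{equation}\label{proj}
\int_{K^n}f(t+a\cdot y)\,e_k^{(n)}(y)\,dy=(M_{k+m}f)(t).
\end{equation}
This also holds for $a=0$, if we put $m=-\infty$ and $M_{-\infty}f=f$.
\end{lem}

{\it Proof.} The map $y\mapsto a\cdot y$ is a continuous homomorphism of $B_k\subset K^n$ onto $B_{k+m}\subset K$. The image of the normalized Haar measure is thus an invariant probability measure on $B_{k+m}$, so it is the normalized Haar measure. $\qquad\blacksquare$

\begin{prop}\label{plane}
If $f\in\mathcal E(K)$ and $\|\omega\|=1$, then $F(t,x)=f(t+\omega\cdot x)$ satisfies \eqref{wave} for every $\alpha>0$.
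\end{prop}

{\it Proof.} Let $M_k^t$ and $M_k^x$ denote the averages in $t$ and in $x$. By \eqref{proj}, $M_k^xF=M_k^tF$ for every $k$. So the series \eqref{ser} for $D_x^{\alpha,n}F$ and $D_t^\alpha F$ agree term by term. $\qquad\blacksquare$

\section{Cauchy Problems}

{\bf 5.1. Existence.} Given $\varphi\in\mathcal D(K^n)$, we supplement \eqref{wave} with one of the conditions
\begin{gather}
F(0,x)=\varphi(x),\label{ic1}\\
(D_t^{n-1}F)(0,x)=\varphi(x).\label{ic2}
\end{gather}

Let $S=\{u\in K^n:\|u\|=1\}$. For $u\in S$, the Radon transform $\check\varphi(u,s)$ is the integral of $\varphi$ over the hyperplane $u\cdot x=s$. Its normalization says that $\check\varphi(u,\cdot)$ is the continuous function for which
\begin{equation}\label{radon}
\int_Kf(s)\,\check\varphi(u,s)\,ds=\int_{K^n}f(u\cdot x)\,\varphi(x)\,dx,\qquad f\in\mathcal D(K).
\end{equation}
For $n=1$ this gives $\check\varphi(u,s)=\varphi(s/u)$, in agreement with \cite{K08}. Put $\Gamma(t,x,u)=\check\varphi(u,t+u\cdot x)$ and
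$$
F_1(t,x)=\frac1{1-q^{-1}}\int_S(D_t^{n-1}\Gamma)(t,x,u)\,du,\qquad
F_2(t,x)=\frac1{1-q^{-1}}\int_S\Gamma(t,x,u)\,du .
$$

\begin{teo}[Kochubei]\label{exist}
Both $F_1$ and $F_2$ are bounded, locally constant in $(t,x)$, radial in $t$, and satisfy \eqref{wave}. Moreover, $F_1$ satisfies \eqref{ic1} and $F_2$ satisfies \eqref{ic2}.
\end{teo}

{\it Proof.} By linearity, we may take $\varphi(x)=e_l^{(n)}(x-a)$. Then \eqref{proj} and \eqref{radon} give $\Gamma(t,x,u)=e_l(t+u\cdot(x-a))$, and translating $x$ we may assume $a=0$. Thus $F_2=We_l$ and $F_1=WD^{n-1}e_l$, where
$$
(Wf)(t,x)=\frac1{1-q^{-1}}\int_Sf(t+u\cdot x)\,du .
$$

Let $f$ be either $e_l$ or $D^{n-1}e_l$. It is bounded and $B_l$-invariant, hence so is $Wf$, in both variables. It is radial, so the substitution $u\mapsto\varepsilon u$ shows that $Wf$ is radial in $t$. By Fubini's theorem, the operators \eqref{def} pass under the integral over $S$. Therefore $Wf$ satisfies \eqref{wave} by Proposition \ref{plane}, and $D_t^{n-1}F_2=F_1$. Both initial conditions now reduce to $F_1(0,\cdot)=e_l^{(n)}$.

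Let $\|x\|=q^m$. Since $\mathbf 1_S=e_0^{(n)}-q^{-n}e_{-1}^{(n)}$, the formulas \eqref{proj} and \eqref{Mh} give
\begin{align*}
\int_Sh_k(u\cdot x)\,du&=(M_mh_k)(0)-q^{-n}(M_{m-1}h_k)(0)\\
&=h_k(0)\left[\mathbf 1_{B_k}(x)-q^{-n}\mathbf 1_{B_{k+1}}(x)\right]
=(1-q^{-1})\,q^{k(n-1)}h_k^{(n)}(x).
\end{align*}
The factor $q^{k(n-1)}$ is the reciprocal of the eigenvalue of $D^{n-1}$ in \eqref{eigen}, so
$$
(WD^{n-1}h_k)(0,\cdot)=h_k^{(n)} .
$$
Summing over $l\le k<N$, we obtain
$$
F_1(0,\cdot)-(WD^{n-1}e_N)(0,\cdot)=e_l^{(n)}-e_N^{(n)} .
$$
By \eqref{bound}, both terms containing $N$ are $O(q^{-Nn})$. Let $N\to\infty$. $\qquad\blacksquare$

\medskip
The identity $F_1(0,\cdot)=\varphi$ just proved is Chernov's inversion formula, in the form \cite[(9)]{K08}.

\bigskip
{\bf 5.2. Uniqueness.} A distribution $F\in\Phi'(K,\Phi'(K^n))$ defines a bilinear form $F[\varphi,\psi]$ on $\Phi(K)\times\Phi(K^n)$. It is \emph{radial in $t$} if every functional $F[\,\cdot\,,\psi]$ is radial. It is a \emph{generalized solution} of \eqref{wave} if
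\begin{equation}\label{weak}
F[D^\alpha\varphi,\psi]=F[\varphi,D^{\alpha,n}\psi]\qquad\text{for all }\varphi\in\Phi(K),\ \psi\in\Phi(K^n).
\end{equation}

As in \cite{K08}, the inclusion $F\in\mathcal D(K,\Phi'(K^n))$ means that every $F[\,\cdot\,,\psi]$ is given by a function $F_\psi\in\mathcal D(K)$. Such a function is unique, because a test function orthogonal to $\Phi(K)$ is constant, and hence zero. The values $F(t,\cdot)$ and $(D_t^{n-1}F)(t,\cdot)$ are then the functionals $\psi\mapsto F_\psi(t)$ and $\psi\mapsto(D^{n-1}F_\psi)(t)$. They belong to $\Phi'(K^n)$, since in the usual inductive limit topology all linear functionals on test functions are continuous.

\begin{teo}[Kochubei]\label{uniq}
Every generalized solution $F\in\Phi'(K,\Phi'(K^n))$ of \eqref{wave} that is radial in $t$ belongs to $\mathcal D(K,\Phi'(K^n))$. It vanishes identically if $F(0,\cdot)=0$ or if $(D_t^{n-1}F)(0,\cdot)=0$.
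\end{teo}

{\it Proof.} By Lemma \ref{span}(a), it suffices to consider $F[\,\cdot\,,\psi]$ when $\psi$ is a translate of some $h_k^{(n)}$. Taking $\varphi=h_j$ in \eqref{weak} and using \eqref{eigen}, we get
$$
(q^{-j\alpha}-q^{-k\alpha})\,F[h_j,\psi]=0 .
$$
By Lemma \ref{span}(b), $F[\,\cdot\,,\psi]$ is given by a function $F_\psi=ch_k\in\mathcal D(K)$. Furthermore,
$$
F_\psi(0)=c\,h_k(0),\qquad (D^{n-1}F_\psi)(0)=c\,q^{-k(n-1)}h_k(0).
$$
Since $h_k(0)\ne0$, either initial condition forces $c=0$. $\qquad\blacksquare$

\bigskip
{\bf 5.3. Mean values and classical solutions.} Distributions on $\Phi$ do not detect constants, so we treat uniqueness for classical solutions, those in $\mathcal E(K^{n+1})$, separately. The tool is an analog of \'Asgeirsson's theorem.

\begin{prop}\label{mean}
A function $F\in\mathcal E(K^{n+1})$ satisfies \eqref{wave} if and only if $M_k^tF=M_k^xF$ for all $k\in\mathbb Z$.
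\end{prop}

{\it Proof.} Sufficiency follows from \eqref{ser}. For necessity, put $H_j=M_j-M_{j+1}$, the convolution with $h_j$. By \eqref{ser}--\eqref{Mh},
$$
H_jD^{\alpha,d}=D^{\alpha,d}H_j=q^{-j\alpha}H_j .
$$
Applying $H_j^tH_m^x$ to \eqref{wave}, we find that $H_j^tH_m^xF=0$ for $j\ne m$.

Let $j<k$ and $G=H_j^tM_k^xF$. Then $G=M_k^xG=M_{k+1}^xG=\cdots$, so $G$ does not depend on $x$. As $G$ also satisfies \eqref{wave}, we have $q^{-j\alpha}G=D_t^\alpha G=D_x^{\alpha,n}G=0$. Summing the identities $H_j^tM_k^xF=0$ over $j<k$ gives $M_k^xF=M_k^tM_k^xF$. The same argument, with the variables interchanged, gives $M_k^tF=M_k^tM_k^xF$. $\qquad\blacksquare$

\medskip
Now let $F$ be a classical solution, radial in $t$, and put $g=F(0,\cdot)$. By Proposition \ref{mean}, the average of $F(\cdot,x)$ over $B_k$ is $(M_kg)(x)$. Subtracting the contribution of $B_{k-1}$, we get
\begin{equation}\label{repr}
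F(t,\cdot)=\frac{qM_kg-M_{k-1}g}{q-1},\qquad |t|=q^k .
\end{equation}
For $g\in\Phi(K^n)$ this is the convolution formula of \cite[Sect.~5.3]{K08}. It shows that $F_1$ is the only classical solution of \eqref{wave}, \eqref{ic1} that is radial in $t$.

Finally, let $n\ge2$ and $(D_t^{n-1}F)(0,\cdot)=0$. By Proposition \ref{mean} and \eqref{ser}, $D^{n-1,n}g=0$. Hence $H_kg=0$ for all $k$, so $g=M_kg$ for all $k$ and $g$ is constant. By \eqref{repr}, so is $F$. Thus the classical solutions of \eqref{wave}, \eqref{ic2} that are radial in $t$ are exactly the functions $F_2+\mathrm{const}$. The remark on classical uniqueness that follows Theorem 2 in \cite{K08} should be read with this additive constant.

\end{document}
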